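\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\substruct\preccurlyeq
\let\superstruct\succcurlyeq

\title{Growing ad infinitum without spines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boissonneau, De Mase, Jahnke and Touchard proved that every non-trivial ordered abelian group $G$ is an elementary substructure of a lexicographic sum $H\oplus G$ with $H$ non-trivial. We give a short, self-contained proof which uses neither spines nor quantifier elimination. The key point is that in an ordered abelian group, bounded parameters have uniformly bounded witnesses.
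\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{A note on earlier proofs}

The theorem proved here is \cite[Theorem 4.3]{BDJT1}. Its difficult ingredient is a result of Delon and Lucas \cite[Proposition 1]{DL}: the convex hull of an ordered abelian group $G$ in an elementary extension is again an elementary extension of $G$.

The proofs of this result known to us all go through the reduction of ordered abelian groups to coloured chains. Delon and Lucas use the reduction due to Schmitt \cite{Sch}; see the account in \cite[Section 0]{BDJT1}. The independent proof in \cite{BDJT1} uses the relative quantifier elimination of Cluckers and Halupczok \cite{CH}, and the sequel \cite{BDJT2} returns to Schmitt's formalism.

Several parts of our argument are borrowed. Lemma~\ref{lem:rectangles} is the two-factor case of the method of Mostowski \cite{Mos} and Feferman--Vaught \cite{FV}. Fact~\ref{fact:split} is standard. Using a collection scheme to show that a convex hull is elementary is an idea from models of arithmetic, where it appears in connection with Gaifman's splitting theorem; see \cite{Gai} and \cite[Chapter 7]{Kaye}, and \cite{EM} for general ordered structures. The final step, from convex hulls to the theorem, is the one in \cite{BDJT1}.

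What we believe to be new is the observation that ordered abelian groups satisfy collection for an elementary reason (Lemma~\ref{lem:bound}), and the resulting proof of the Delon--Lucas theorem (Lemma~\ref{lem:hull}).

\section{Introduction}

The first-order theory of an ordered abelian group is controlled by its spines, certain coloured chains of definable convex subgroups \cite{Sch,CH}. This description is complete, but both its statement and its proof are intricate. The purpose of this note is to show that it is not needed for the following result.

\begin{theorem}[Cf.~Theorem~\ref{thm:main}]
For every ordered abelian group $G\neq0$ there is an ordered abelian group $H\neq0$ such that $G\substruct H\oplus G$.
\end{theorem}

The idea is as follows. In a lexicographic sum $A\oplus B$, a formula defines a finite union of rectangles. Hence, as long as the parameters lie in $B$, witnesses can be chosen in a fixed finite set of cosets of $B$. If $A\neq0$, these cosets have a common bound. Now the existence of a bound for the witnesses over a given interval is a first-order statement. It can therefore be checked in an elementary extension of $G$ which has the form $A\oplus B$ with $G\subseteq B$ and $A\neq0$, and then pulled back to $G$. This is just what the Tarski--Vaught test requires of a convex hull.

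This argument replaces the quantifier elimination, the computation of the spines of a convex subgroup, and the study of coloured multi-orders in \cite[Sections 2 and 3]{BDJT1}. Our two other ingredients, Corollary~\ref{cor:sum} and Fact~\ref{fact:split}, are also used in that proof, and we prove both. From model theory we assume only compactness, the existence of $\aleph_1$-saturated elementary extensions, and the Tarski--Vaught test.

Section~\ref{sec:sums} collects what we need about lexicographic sums, and Section~\ref{sec:main} contains the proof of the theorem. In Section~\ref{sec:div} we apply it to decide when $H$ is divisible. The appendix gives a proof of Fact~\ref{fact:split}.

\section{Lexicographic sums}\label{sec:sums}

We work in the language $\{0,+,-,<\}$, and formulas have no hidden parameters. We write $|\bar x|\leqslant u$ to say that every coordinate of $\bar x$ lies in $[-u,u]$. The following rule is immediate from the definition of $\substruct$:
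\begin{equation}\label{eq:cancel}
\text{if }X\subseteq Y,\quad X\substruct Z\quad\text{and}\quad Y\substruct Z,\quad\text{then }X\substruct Y.\tag{$*$}
\end{equation}

Let $A$ and $B$ be ordered abelian groups. We regard them as subgroups of their lexicographic sum $A\oplus B$. Its elements are the sums $a+b$ with $a\in A$ and $b\in B$, and $a+b>0$ means that either $a>0$, or $a=0$ and $b>0$. In particular, $B$ is convex in $A\oplus B$.

\begin{lemma}[See \cite{Mos,FV}]\label{lem:rectangles}
For every formula $\varphi(\bar x)$ there is a finite family of pairs of formulas $(\alpha_i(\bar x),\beta_i(\bar x))_{i\in I}$ such that, for all ordered abelian groups $A,B$ and all tuples $\bar a$ in $A$ and $\bar b$ in $B$,
\[
A\oplus B\models\varphi(\bar a+\bar b)
\iff
\text{for some }i\in I,\ A\models\alpha_i(\bar a)\text{ and }B\models\beta_i(\bar b).
\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$. An atomic formula is equivalent to $t=0$ or to $t>0$ for a $\mathbb Z$-linear form $t(\bar x)$. For the first, take the pair $(t=0,\ t=0)$. For the second, take the two pairs $(t>0,\ 0=0)$ and $(t=0,\ t>0)$.

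For a disjunction, take the union of the two families. If $(\alpha_i,\beta_i)_{i\in I}$ works for $\psi$, then the pairs $(\exists y\,\alpha_i,\ \exists y\,\beta_i)$ work for $\exists y\,\psi$, and the pairs
\[
\Bigl(\,\bigwedge_{i\in J}\neg\alpha_i,\ \bigwedge_{i\in I\setminus J}\neg\beta_i\Bigr),\qquad J\subseteq I,
\]
work for $\neg\psi$.
\end{proof}

Since the family depends only on $\varphi$, we obtain:

\begin{corollary}\label{cor:sum}
If $B\substruct B'$, then $A\oplus B\substruct A\oplus B'$.\qed
\end{corollary}

Since the family is finite, we obtain:

\begin{lemma}\label{lem:bound}
Let $A\neq0$ and $B$ be ordered abelian groups and let $\varphi(\bar x,y)$ be a formula. There is $e\in A$ such that, for every tuple $\bar c$ in $B$, if $\varphi(\bar c,y)$ has a solution in $A\oplus B$, then it has one in $[-e,e]$.
\end{lemma}

\begin{proof}
Let $(\alpha_i,\beta_i)_{i\in I}$ be given by Lemma~\ref{lem:rectangles}. For each $i$, let $a_i\in A$ be a solution of $\alpha_i(\bar0,y)$ in $A$ if there is one, and let $a_i=0$ otherwise. As $I$ is finite and $A\neq0$, there is $e\in A$ with $e>|a_i|$ for all $i$.

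Suppose that $a+b$ is a solution of $\varphi(\bar c,y)$. Then $A\models\alpha_i(\bar0,a)$ and $B\models\beta_i(\bar c,b)$ for some $i$. Hence $A\models\alpha_i(\bar0,a_i)$, so $a_i+b$ is a solution too, and $|a_i+b|<e$.
\end{proof}

Lexicographic sums will be supplied by the following consequence of the pure-injectivity of $\aleph_1$-saturated abelian groups \cite[Corollary 3.3.38]{ADH}. A direct proof is in Appendix~\ref{sec:app}.

\begin{fact}\label{fact:split}
Let $C$ be a proper convex subgroup of an ordered abelian group $M$, and let $(M^*,C^*)$ be an $\aleph_1$-saturated elementary extension of the pair $(M,C)$. Then $M^*$ is the lexicographic sum $H\oplus C^*$ for some subgroup $H\neq0$ of $M^*$.
\end{fact}

Here the pair is $M$ with a predicate for $C$. Thus $M\substruct M^*$ and, by relativizing quantifiers, $C\substruct C^*$.

\section{Augmenting by infinites}\label{sec:main}

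\begin{lemma}[{Delon--Lucas \cite[Proposition 1]{DL}}]\label{lem:hull}
Let $G\substruct G'$ be ordered abelian groups, and let
\[
C=\{x\in G'\mid |x|\leqslant g\text{ for some }g\in G\}
\]
be the convex hull of $G$ in $G'$. Then $G\substruct C\substruct G'$.
\end{lemma}

\begin{proof}
By \eqref{eq:cancel} it suffices to show $C\substruct G'$, and we may assume $C\neq G'$. Fact~\ref{fact:split}, applied to $(G',C)$, gives $G^*=H\oplus C^*$ with $G'\substruct G^*$, $G\subseteq C^*$ and $H\neq0$.

We use the Tarski--Vaught test. Suppose $G'\models\exists y\,\varphi(\bar c,y)$ with $\bar c$ in $C$, and choose $g\in G$ with $|\bar c|\leqslant g$. Let $\theta(u,v)$ be the formula
\[
\forall\bar x\,\Bigl(\bigl(|\bar x|\leqslant u\wedge\exists y\,\varphi(\bar x,y)\bigr)\ \rightarrow\ \exists y\,\bigl(|y|\leqslant v\wedge\varphi(\bar x,y)\bigr)\Bigr).
\]
The interval $[-g,g]$ of $G^*$ is contained in $C^*$, so Lemma~\ref{lem:bound} gives $G^*\models\exists v\,\theta(g,v)$. Since $G\substruct G^*$, there is $e\in G$ with $G\models\theta(g,e)$. Since $G\substruct G'$, also $G'\models\theta(g,e)$. Taking $\bar x=\bar c$, we find a solution of $\varphi(\bar c,y)$ in $G'$ with $|y|\leqslant e$. This solution lies in $C$.
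\end{proof}

\begin{definition}[{\cite[Definition 4.2]{BDJT1}}]
An \emph{infinite augment} of an ordered abelian group $G$ is an ordered abelian group $H\neq0$ for which the inclusion $G\subseteq H\oplus G$ is elementary. If one exists, $G$ is \emph{augmentable by infinites}.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3]{BDJT1}}]\label{thm:main}
Every ordered abelian group $G\neq0$ has an infinite augment.
\end{theorem}

\begin{proof}
As $G$ has no largest element, compactness gives $G'\superstruct G$ with an element above all of $G$. The convex hull $C$ of $G$ is then a proper convex subgroup of $G'$. Fact~\ref{fact:split} gives $G^*=H\oplus C^*$ with $G'\substruct G^*$, $C\substruct C^*$ and $H\neq0$.

By Lemma~\ref{lem:hull} we have $G\substruct C\substruct C^*$, so Corollary~\ref{cor:sum} gives $H\oplus G\substruct G^*$. Since also $G\substruct G^*$, rule \eqref{eq:cancel} yields $G\substruct H\oplus G$.
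\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:hull}, with $G'$ as in the proof of Theorem~\ref{thm:main}, shows that $G\models\forall u\,\exists v\,\theta(u,v)$ for every choice of $\varphi$. In the terminology of arithmetic, ordered abelian groups satisfy the strong collection scheme.
\end{remark}

\section{An application: divisible augments}\label{sec:div}

Divisibility of augments is characterized in \cite[Corollary 4.5]{BDJT1} in terms of spines. This too can be stated and proved inside the group.

\begin{proposition}\label{prop:div}
For an ordered abelian group $G\neq0$ and an integer $n\geqslant1$, the following are equivalent:
\begin{enumerate}
\item every infinite augment of $G$ is $n$-divisible;
\item some infinite augment of $G$ is $n$-divisible;
\item $G=[-g,g]+nG$ for some $g\in G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2). For the other implications, let $\delta(u)$ be the formula $\forall x\,\exists y\,(|x-ny|\leqslant u)$, so that (3) says $G\models\exists u\,\delta(u)$.

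If $H$ is an $n$-divisible infinite augment, then every positive element of $H$ satisfies $\delta$ in $H\oplus G$. Since $G\substruct H\oplus G$, this gives (2)$\Rightarrow$(3).

If $G\models\delta(g)$ and $H$ is any infinite augment, then $H\oplus G\models\delta(g)$. Projecting to $H$ gives $H=nH$, which proves (3)$\Rightarrow$(1).
\end{proof}

\appendix
\section{Splitting off a convex subgroup}\label{sec:app}

The argument below is the usual one, specialized to torsion-free groups.

\begin{proof}[Proof of Fact~\ref{fact:split}]
Being a proper convex subgroup is a first-order property of the pair. We may therefore drop the stars and assume that $(M,C)$ is $\aleph_1$-saturated.

Consider the subgroups $H\subseteq M$ such that $H\cap C=0$ and $M/(H+C)$ is torsion-free. The zero subgroup is one of them, because $C$ is convex. The union of a chain of such subgroups is another, so Zorn's lemma gives a maximal one, $H$. Put $F=H+C$ and suppose that $F\neq M$.

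Pick $z\neq0$ in $M/F$, and let $F'/F$ consist of the elements of $M/F$ having a non-zero multiple in $\mathbb Zz$. Then $M/F'$ is torsion-free, and $F'/F$ is isomorphic to a non-zero subgroup of $\mathbb Q$. Hence $F'/F$ is the union of a non-decreasing sequence of infinite cyclic groups, with generators $g_n+F$ for $n\in\mathbb N$. Write
\[
g_n-m_ng_{n+1}=h_n+c_n,\qquad m_n\in\mathbb Z,\quad h_n\in H,\quad c_n\in C.
\]
Consider the countable system of equations $x_n-m_nx_{n+1}=c_n$. The equations with $n<N$ can be solved in $C$ by setting $x_N=0$ and working downwards. By $\aleph_1$-saturation, the whole system has a solution $(x_n)$ in $C$.

Put $g_n'=g_n-x_n$. Then $g_n'=m_ng'_{n+1}+h_n$, so the groups $H+\mathbb Zg_n'$ form a chain. Its union $H'$ contains $H$ and satisfies $H'+C=F'$. Moreover $H'\cap C=0$. Indeed, if $h+kg_n'\in C$ with $h\in H$ and $k\in\mathbb Z$, then $kg_n\in F$, so $k=0$ and $h\in H\cap C=0$. As $F'\neq F$, this contradicts the maximality of $H$.

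Thus $M$ is the direct sum of $H$ and $C$, and $H\neq0$ because $C\neq M$. A positive element of $H$ lies outside $C$, so by convexity it exceeds every element of $C$. The order on $M$ is therefore the lexicographic one.
\end{proof}

\end{document}
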